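\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of the nonexistence of irreducible homogeneous Ulrich bundles on isotropic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Nakayama proved that on a rational homogeneous space of type $B$, $C$ or $D$ with Picard number at least $2$, no irreducible homogeneous bundle is Ulrich for the minimal ample class. We give a short proof of their theorem, using only the Borel--Weil--Bott theorem and elementary arithmetic.
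\end{abstract}

\noindent\textbf{MSC}: Primary 14J60; Secondary 14M17

\noindent\textbf{Keywords:} Ulrich bundle, homogeneous bundle, isotropic flag variety, root system

\section{Introduction}
Let $(X,\mathcal{O}_X(1))$ be a smooth polarized complex projective variety of dimension $N$. A vector bundle $E$ on $X$ is \emph{Ulrich} if the twists $E(-1),\ldots,E(-N)$ have no cohomology. The notion goes back to Ulrich's work on Cohen--Macaulay modules \cite{Ulrich}, and the question of which varieties carry such bundles was raised by Eisenbud, Schreyer and Weyman \cite{ESW}.

On a rational homogeneous space $G/P$, the first candidates are the irreducible homogeneous bundles. For Picard number one, those which are Ulrich were determined by Costa and Mir\'o-Roig \cite{CM} in type $A$, by Fonarev \cite{Fon} in types $B$, $C$ and $D$, and by Lee and Park \cite{LP} in the exceptional types.

For higher Picard number, with the minimal ample class as polarization, examples are rare. In type $A$, Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} found some on two-step flag varieties (see also \cite{CJ}) and excluded them for three or more steps. Nakayama \cite{Nakayama} excluded them in types $E_6$, $F_4$ and $G_2$. The subject of this paper is the corresponding result for isotropic flag varieties, that is, for types $B_n$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$.

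\begin{thm}[Fang--Nakayama \cite{FN}; Theorem \ref{mainthm}]\label{thm}
On an isotropic flag variety of Picard number at least $2$, no irreducible homogeneous bundle is Ulrich for the minimal ample class.
\end{thm}

The only earlier proof known to us is that of \cite{FN}. It treats five families of parabolic subgroups, most of them subdivided by Picard number, through estimates on explicit arrays of rational numbers. We start from the same numerical criterion, but divide the proof only according to whether the weight of $\mathcal{O}_X(1)$ has half-integral or integral coordinates. The half-integral case falls to a parity count. In the integral case, the main observation is that the highest weight, shifted by $\rho$, usually defines an odd function $\Z/3\to\Z/3$, and that every such function is linear. This leads to a single family, in which a shift makes the problem symmetric about $0$. One lemma then settles that family in all three types, and replaces the long induction of \cite[Section 3.2.1]{FN}.

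Several ingredients come from earlier work, although we prove them all here. Lemma \ref{cong} is a signed version of a congruence in \cite[Section 4]{CCHMW}. The configuration in Lemma \ref{triple} occurs both there and in \cite{FN}. Odd and even values are counted in \cite[Section 3.2.2]{FN} for one family of type $D$, and in \cite{CCHMW} for three-step flags. The idea of using the largest values to force a repetition near the middle, on which Lemma \ref{list} rests, appears in the Picard number two cases of \cite{FN}.

\paragraph{Plan of the paper} Section 2 gives the precise statement and derives the numerical criterion. Section 3 rewrites the criterion in coordinates and treats the two cases.

\paragraph{Notations and conventions}
\begin{itemize}
\item $X=G/P_J$: a rational homogeneous space over $\mathbb{C}$, of dimension $N$;
\item $\Phi$: the root system of $G$, with invariant inner product $(\ ,\ )$;
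\item $\lambda_1,\ldots,\lambda_n$: the fundamental weights, numbered as in \cite{Bou};
\item $\rho=\sum_{i=1}^n\lambda_i$ and $\omega=\sum_{j\in J}\lambda_j$;
\item $a\equiv b\pmod p$, for rational $a$ and $b$: the relation $a-b\in p\Z$.
\end{itemize}

\section{Preliminaries}
\subsection{Rational homogeneous spaces}
Let $G$ be simple and simply connected of rank $n$. For $J\subset\{1,\ldots,n\}$, let $P_J$ be the standard parabolic subgroup whose Levi factor has the simple roots $\alpha_i$, $i\notin J$. Then $X=G/P_J$ has Picard number $|J|$, and its \emph{minimal ample class} $\mathcal{O}_X(1)$ corresponds to the weight $\omega$. The dimension $N$ is the cardinality of
\[
\Phi_J^+=\{\alpha\in\Phi\mid(\omega,\alpha)>0\}.
\]

\subsection{Homogeneous vector bundles}
The irreducible representations $V_\lambda$ of $P_J$ are indexed by their highest weights $\lambda$, which are the integral weights dominant for the Levi factor. The \emph{irreducible homogeneous bundles} on $X$ are the bundles $E_\lambda=G\times_{P_J}V_\lambda^*$, and $E_\lambda(-t)=E_{\lambda-t\omega}$. We need the following part of the Borel--Weil--Bott theorem.

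\begin{thm}[\cite{Bott}]\label{BWB}
All cohomology groups of $E_\lambda$ vanish if and only if $\lambda+\rho$ is orthogonal to some root.
\end{thm}

In this notation, Theorem \ref{thm} reads as follows.

\begin{thm}\label{mainthm}
Let $G$ be of type $B_n$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$, and let $|J|\ge2$. Then no bundle $E_\lambda$ on $X=G/P_J$ is Ulrich for $\mathcal{O}_X(1)$.
\end{thm}

\subsection{A numerical criterion for the Ulrich property}
Fix $\lambda$. For a vector $u$ in the real span of $\Phi$, put
\[
h(u)=(\omega,u),\qquad m(u)=(\lambda+\rho,u),\qquad \varphi(u)=\frac{m(u)}{h(u)}\quad\text{if }h(u)\ne0.
\]
We call $h(u)$ the \emph{level} of $u$ and $\varphi(u)$ its \emph{value}. Multiplying $u$ by a nonzero scalar does not change its value. The next criterion is due to Fonarev \cite{Fon} for $|J|=1$, and to Fang \cite{Fang} and Nakayama \cite{Nakayama} in general.

\begin{prop}\label{crit}
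The bundle $E_\lambda$ is Ulrich if and only if $\varphi$ maps $\Phi_J^+$ bijectively onto $\{1,\ldots,N\}$.
\end{prop}
\begin{proof}
By Theorem \ref{BWB}, $E_\lambda(-t)$ has no cohomology exactly when $m(\alpha)=t\,h(\alpha)$ for some root $\alpha$. A root of level $0$ belongs to the Levi factor, so it has $m(\alpha)\neq0$. Hence $E_\lambda$ is Ulrich exactly when $\varphi(\Phi_J^+)\supset\{1,\ldots,N\}$. Now use $|\Phi_J^+|=N$.
\end{proof}

\section{Nonexistence on isotropic flag varieties}
Let $G$ and $J$ be as in Theorem \ref{mainthm}. \emph{In this section we assume, for a contradiction, that $E_\lambda$ is Ulrich.} Thus the roots of positive level take the values $1,\ldots,N$, once each.

We use the standard orthonormal basis $e_1,\ldots,e_n$. In type $C$ we replace the roots $\pm2e_i$ by $\pm e_i$, which changes no value. Let $\Omega=\{\pm e_1,\ldots,\pm e_n\}$ in type $D$, and $\Omega=\{0,\pm e_1,\ldots,\pm e_n\}$ in types $B$ and $C$. In every type, the roots are now the vectors
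\[
u-w\qquad(u,w\in\Omega,\ w\ne\pm u).
\]

Write $\omega=(v_1,\ldots,v_n)$ and $\lambda+\rho=(x_1,\ldots,x_n)$. Recall that $\lambda_j=e_1+\cdots+e_j$, except that $\lambda_n=(\frac12,\ldots,\frac12)$ in types $B$ and $D$, and $\lambda_{n-1}=(\frac12,\ldots,\frac12,-\frac12)$ in type $D$. In particular, $x_i-x_j\in\Z$ for all $i,j$. In type $D$, the symmetry $e_n\mapsto-e_n$ lets us assume that $n\in J$ whenever $n-1\in J$. Then $v_i-v_{i+1}\in\{0,1\}$ and $v_n\ge0$. Since $|J|\ge2$, one of the following holds.
\begin{itemize}
\item \emph{All $v_i$ lie in $\frac12+\Z$.} The type is $B$ or $D$, $v_n=\frac12$ and $v_1\ge\frac32$. In type $D$, also $v_{n-1}=\frac12$.
\item \emph{All $v_i$ are integers.} The levels of the elements of $\Omega$ are all the integers from $-v_1$ to $v_1$. Either $v_1\ge2$, or the type is $D$ and $\omega=(1,\ldots,1,0)$.
\end{itemize}
The following congruence serves in both cases.

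\begin{lem}\label{cong}
Let $p$ be a positive integer. Let $S\subset\Omega$ be a set on which $h$ is constant modulo $p$ and $|h|$ is not constant. Then $m$ is constant modulo $p$ on $S$.
\end{lem}
\begin{proof}
Let $u,w\in S$. If $|h(u)|\ne|h(w)|$, then $u-w$ is a root of nonzero level, and $m(u)-m(w)=h(u-w)\varphi(u-w)\in p\Z$. Otherwise, compare both $u$ and $w$ with an element of $S$ at which $|h|$ is different.
\end{proof}

\subsection{The half-integral case}

\noindent\textbf{Proof of Theorem \ref{mainthm} for $v_i\in\frac12+\Z$:}
Choose $u_i\in\{e_i,-e_i\}$ with $h(u_i)\equiv\frac12\pmod2$. By Lemma \ref{cong}, the numbers $m(u_i)$ are congruent modulo $2$. Up to scalars, the roots of positive level are of two kinds:
\begin{itemize}
\item the \emph{sums} $u_i+u_j$, with $i\le j$ in type $B$ and $i<j$ in type $D$, which have odd level;
\item the \emph{differences} $u_i-u_j$, with $i<j$ and $v_i\ne v_j$, which have even level.
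\end{itemize}
The values of the sums all have the same parity, because
\[
\varphi(u_i+u_j)\equiv h(u_i+u_j)\,\varphi(u_i+u_j)=m(u_i)+m(u_j)\equiv2m(u_1)\pmod 2.
\]
So the sums outnumber the differences by at most one. If $r$ is the number of pairs $i<j$ with $v_i=v_j$, this excess is $n+r$ in type $B$ and $r$ in type $D$. Hence the type is $D$, and $r=1$ since $v_{n-1}=v_n$. It follows that
\[
N=n(n-1)-1,\qquad v_i=n-i-\tfrac12\quad(i\le n-1).
\]
Moreover, the sums take all the odd values, so the differences take the even ones. In particular, two roots of the same positive level have values of the same parity.

Put $\delta=x_{n-1}-x_n$. For $i=1,2$, the roots $e_i+e_{n-1}$ and $e_i+e_n$ have level $n-i$, so the difference $\delta/(n-i)$ of their values is a nonzero even integer. As $n-1$ and $n-2$ are coprime and $n\ge4$,
\[
|\delta|\ge2(n-1)(n-2)\ge n(n-1)>N.
\]
But $\delta=\varphi(e_{n-2}-e_n)-\varphi(e_{n-2}-e_{n-1})$ is a difference of two elements of $\{1,\ldots,N\}$. This is a contradiction.\qed

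\subsection{The integral case}
Now let all $v_i$ be integers. We first determine $\omega$ by looking at the roots of level $1$.

\begin{lem}\label{levelone}
The values of the roots of level $1$ are all congruent modulo $2$. If $v_1\ge3$, they are also congruent modulo $3$.
\end{lem}
\begin{proof}
We check that some $x_i$, and hence every $x_i$, is an integer. If $v_1\ge2$, take $i$ with $v_i=2$ and $z\in\Omega$ of level $0$; then $x_i=\varphi(e_i+z)+\varphi(e_i-z)$. Otherwise $\omega=(1,\ldots,1,0)$ with $n\ge4$, and $x_1=\varphi(e_1+e_2)+\varphi(e_1+e_3)-\varphi(e_2+e_3)$.

Split $\Omega$ into two classes by the parity of the level. We claim that $m$ is constant modulo $2$ on each class $S$. Lemma \ref{cong} gives this unless $S=\{\pm e_n\}$ or $S=\{\pm e_i\mid v_i=1\}$. For these sets it follows from $x_i\equiv-x_i\pmod2$ and, for the second, from $x_i+x_j=2\varphi(e_i+e_j)$ for $i\ne j$. A root $u-w$ of level $1$ has $u$ and $w$ in different classes and has value $m(u)-m(w)$. This proves the first assertion.

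Let $v_1\ge3$, and split $\Omega$ by the level modulo $3$. The three classes contain elements of levels $\{0,3\}$, $\{1,-2\}$ and $\{-1,2\}$ respectively, so Lemma \ref{cong} applies to each. Thus $m(u)\equiv f(h(u))\pmod3$ on $\Omega$ for some function $f\colon\Z/3\to\Z/3$. Since $\Omega=-\Omega$, the function $f$ is odd, and therefore linear. So every root of level $1$ has value congruent to $f(1)$.
\end{proof}

\begin{lem}\label{triple}
There are $u,z,w\in\Omega$ such that $u-z$ and $z-w$ are roots of level $1$ with values $1$ and $3$ in some order, and $z$ is the only element of $\Omega$ of its level.
\end{lem}
\begin{proof}
Let $u-w$ be any root of level $l\ge2$. Choose $z\in\Omega$ with $h(w)<h(z)<h(u)$, taking $h(z)=0$ if $h(w)<0<h(u)$. Then $|h(z)|$ differs from $|h(u)|$ and $|h(w)|$, so $u-z$ and $z-w$ are roots of positive level. They are distinct, since twice a root is not a root. The value of $u-w$ is the mean of their values, weighted by their levels, so it lies strictly between them.

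Consequently the root $\alpha$ of value $1$ has level $1$. By Lemma \ref{levelone}, the root of value $2$ has level $l\ge2$. Write it as $u-w$ and split it as above. One part must be $\alpha$, so the other has value
\[
\frac{2l-1}{l-1}=2+\frac1{l-1}.
\]
Hence $l=2$, and the other part has level $1$ and value $3$.

Suppose that $z'\in\Omega\setminus\{z\}$ has the same level as $z$. The same argument shows that $\alpha$ is one of $u-z'$ and $z'-w$, which forces $z+z'=u+w$. But $u+w$ is a root, and a root is a sum of two elements of $\Omega$ in only one way, up to order. So $z\in\{u,w\}$, contrary to $h(w)<h(z)<h(u)$.
\end{proof}

\begin{prop}\label{shape}
We have $v_1=2$, and $v_i=1$ for exactly one index $i$.
\end{prop}
\begin{proof}
Take $u,z,w$ from Lemma \ref{triple}. Since $1\not\equiv3\pmod3$, Lemma \ref{levelone} gives $v_1\le2$. Suppose that $h(z)=0$. By uniqueness $z=-z=0$, so the type is $B$ or $C$, and $v_1=2$. Then $u=e_i$ and $w=-e_j$, with $v_i=v_j=1$ and $\{x_i,x_j\}=\{1,3\}$. This contradicts Lemma \ref{cong} for $p=3$ and $S=\{e_i,e_j,-e_1\}$. Therefore $0<|h(z)|<v_1\le2$, and the uniqueness of $z$ gives the result.
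\end{proof}

The remaining weights are excluded by a statement about sets of integers.

\begin{lem}\label{list}
Let $\cA$ and $\cC$ be nonempty finite sets of integers with $\cC=-\cC$. Form the list with entries
\begin{equation}\label{entries}
\begin{gathered}
a\ \text{ and }\ \frac a3\quad(a\in\cA),\qquad c\quad(c\in\cC),\\
\frac{a+c}2\quad(a\in\cA,\ c\in\cC),\qquad\frac{a+a'}4\quad(a,a'\in\cA,\ a>a').
\end{gathered}
\end{equation}
This list cannot consist of consecutive integers, each occurring once.
\end{lem}
\begin{proof}
Suppose it does. Then the elements of $\cA\cup\cC$ have a common parity, and $\cA\subset3\Z$. So the elements of $\cA\cup(-\cA)$ are congruent modulo $6$. An entry of the other parity must be a \emph{half-sum} $(a+c)/2$ or a \emph{quarter-sum} $(a+a')/4$.

Put $a_1=\max\cA$ and $c_1=\max\cC\ge0$. Replacing $\cA$ by $-\cA$ negates the list, so we may assume $|a|\le a_1$ for all $a\in\cA$. Since $a_1\ne a_1/3$, we have $a_1\ge3$. Every integer from $-c_1$ to $\max(a_1,c_1)$ is an entry, and every quarter-sum is less than $a_1/2$.

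\medskip
\textbf{Step 1:} $c_1\le a_1+2$ and $a_1-2\in\cC$.

If $c_1>a_1$, then $c_1-1$ is an entry of the other parity, so $c_1-1\le(a_1+c_1)/2$. This proves the inequality. The entry $a_1-1$ also has the other parity. It exceeds every quarter-sum. It also exceeds every half-sum with $a\ne a_1$, since then $a\le a_1-6$ and $c\le a_1+2$. Hence $a_1-1=(a_1+c)/2$ for some $c\in\cC$, that is, $a_1-2\in\cC$.

\medskip
\textbf{Step 2:} $-a_1\in\cA$.

Otherwise, every $a\in\cA$ satisfies $a\ge6-a_1\ge4-c_1$. Then all half-sums and quarter-sums are at least $2-c_1$, and $1-c_1$ is missing from the list.

\medskip
\textbf{Step 3:} If $a\in\cA$ and $a\ne-a_1$, then $a+2\notin\cC$.

Otherwise, $-1$ is the half-sum of each of the two pairs $(-a_1,a_1-2)$ and $(a,-a-2)$ in $\cA\times\cC$.

\medskip
\textbf{Step 4:} Conclusion.

We have $a_1+2\notin\cC$ by Step 3, and $a_1\notin\cC$ since no entry repeats. So $c_1=a_1-2$, and the list fills the interval $[-a_1,a_1]$. If $\cA=\{\pm a_1\}$, counting entries gives $2a_1+1=3|\cC|+5$, which is impossible as $3\mid a_1$. Hence the second largest element $a_2$ of $\cA$ satisfies $a_2>-a_1$.

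The quarter-sum $(a_2-a_1)/4$ is an integer, so
\[
t=\frac{a_1+a_2}2+1=a_1+1-\frac{a_1-a_2}2
\]
is an integer of the other parity with $0<t<a_1$. It exceeds every quarter-sum, as these are at most $(a_1+a_2)/4$. It exceeds every half-sum with $a\ne a_1$, as these are at most $(a_2+c_1)/2$. So $t=(a_1+c)/2$ for some $c\in\cC$. This says that $a_2+2\in\cC$, contrary to Step 3.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{mainthm} for $v_i\in\Z$:}
By Proposition \ref{shape}, $\omega=2(e_1+\cdots+e_d)+e_{d+1}$ for some $d\ge1$. Let $Z$ be the set of elements of $\Omega$ of level $0$; it is nonempty and $Z=-Z$. Put $b=x_{d+1}$ and $y_i=x_i-2b$ for $i\le d$. These are integers, by the proof of Lemma \ref{levelone}. The table lists all roots of positive level, where $i,j\le d$ are distinct and $z\in Z$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\alpha&e_i-e_{d+1}&e_i+e_{d+1}&e_{d+1}+z&e_i+z&e_i+e_j\\ \hline
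h(\alpha)&1&3&1&2&4\\
\varphi(\alpha)-b&y_i&y_i/3&m(z)&(y_i+m(z))/2&(y_i+y_j)/4
\end{array}
\]
By Proposition \ref{crit}, the last row runs through $1-b,\ldots,N-b$ without repetition. In particular the $y_i$ are distinct, and so are the $m(z)$. The last row is therefore the list \eqref{entries} for $\cA=\{y_1,\ldots,y_d\}$ and $\cC=m(Z)$. This contradicts Lemma \ref{list} and completes the proof of Theorem \ref{mainthm}.\qed

\begin{rem}
The usual convention $n\ge4$ in type $D$, which is also that of \cite{FN}, is necessary. For $D_3=A_3$, the weights $\omega=(1,1,0)$ and $\lambda+\rho=(\frac92,\frac32,\frac12)$ give the values $1,\ldots,5$, and hence an Ulrich bundle.
\end{rem}

\end{document}
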